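\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Complete $K_r$-free graphs of asymptotically smallest maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}

\begin{document}
\maketitle

\begin{abstract}
A graph is complete $K_r$-free, or $K_r$-saturated, if it has no clique of size $r$ but gains one whenever an edge is added. By double counting, such a graph on $n$ vertices has a vertex of degree at least $(1-o(1))\sqrt{(r-2)n}$. We prove that this bound is asymptotically sharp for every $r\geq 3$. In particular, there are triangle-free graphs of diameter two with maximum degree $(1+o(1))\sqrt n$. This determines the asymptotics in a problem of Erd\H os and Pach, as predicted by Alon. The graphs are obtained by lifting the sum graph of a Singer difference set along lines of affine planes.
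\end{abstract}

\section{Introduction}

Tur\'an's theorem describes the largest graphs without a clique of size $r$. These graphs are maximal with respect to inclusion, and it is natural to ask how small a maximal $K_r$-free graph can be. Erd\H os, Hajnal and Moon \cite{EHM} determined the minimum number of edges. Their extremal graph has $r-2$ vertices joined to all the others. The question changes its character when vertices of large degree are not allowed, and it then resembles the search for small complete caps, or for small complete progression free sets in abelian groups \cite{CsN}. In each of these problems the forbidden configuration has to be avoided, every missing element has to be blocked, and double counting gives a lower bound of square root order.

The subject of this paper is the smallest possible maximum degree.

\begin{definition}
Let $r\geq 3$. A pair of distinct non-adjacent vertices of a graph is \textbf{saturated} if their common neighbourhood contains a $K_{r-2}$. A graph is \textbf{$K_r$-saturated} if it is $K_r$-free and all such pairs are saturated.

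For $n\geq r$, let $\Delta_r(n)$ denote the least maximum degree of a $K_r$-saturated graph on $n$ vertices.
\end{definition}

\begin{observ}
A graph on at least three vertices is $K_3$-saturated if and only if it is triangle-free and has diameter two. Hence the Moore bound gives $\Delta_3(n)\geq \sqrt{n-1}$.
\end{observ}

Erd\H os and Pach asked for the growth of $\Delta_3(n)$, see \cite{Erdos} and \cite{Bloom}. Hanson and Seyffarth \cite{HS} constructed circulant examples of degree $O(\sqrt n)$, and F\"uredi and Seress \cite{FS} proved
\[\Delta_3(n)\leq \left(\frac{2}{\sqrt3}+o(1)\right)\sqrt n\approx 1.155\sqrt n.\]
Alon suggested that the truth is $(1+o(1))\sqrt n$, see \cite{Bloom}. For larger cliques, the study of saturation under degree restrictions was proposed by Hajnal. Alon, Erd\H os, Holzman and Krivelevich \cite{AEHK} showed that $\Delta_r(n)\leq 2r\sqrt n$ for fixed $r$ and large $n$, whereas double counting gives only about $\sqrt{(r-2)n}$. To our knowledge the asymptotic value of $\Delta_r(n)$ was not known for any $r$.

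We determine it for all $r$. Implied constants are absolute throughout the paper.

\begin{theorem}\label{main3}
For triangle-free graphs of diameter two we have
\begin{enumerate}[\rm(1)]
\item $\sqrt{n-1}\leq \Delta_3(n)\leq \sqrt n+O(n^{0.34}\ln^2 n)$ for every $n\geq 3$,
\item $\Delta_3(n)\leq \sqrt n+O(n^{1/4}\ln^2 n)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainr}
If $3\leq r\leq n^{1/12}$, then
\[\Delta_r(n)=\left(1+O\!\left(n^{-1/12}\ln^2 n\right)\right)\sqrt{(r-2)n}.\]
In particular, $\Delta_r(n)\sim\sqrt{(r-2)n}$ for every fixed $r\geq 3$.
\end{theorem}

Our construction resembles the method by which Csajb\'ok and Nagy \cite{CsN} construct small complete $3$-AP free sets. They saturate the plane $\F_q\times\F_q$ by simple algebraic sets such as a pair of lines \cite[Section 3]{CsN}, and they meet the counting bound in cyclic groups by Singer difference sets \cite[Section 4.2]{CsN}. They then pass to larger groups by combining a solution in a quotient with a solution in the fibre \cite[Section 4.5]{CsN}. Since both the sizes and the orders multiply, this step loses nothing against a square root bound.

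Our graphs have a Singer difference set in the quotient and pairs of lines in the fibres. The new feature is that the lines may vary from edge to edge. Because of this, the quotient need not avoid the forbidden subgraph: lines of different slopes saturate, while parallel lines destroy the triangles of the quotient.

In Section 2 we prove the lower bound, collect some tools and discuss related constructions. Section 3 contains the triangle-free construction and the proof of Theorem \ref{main3}. In Section 4 we lift this graph once more and prove Theorem \ref{mainr}. Section 5 lists some open problems.

\section{Preliminary results}

From now on we put $s=r-2$. For a point $z=(x,y)$ of the plane $\F_q^2$ and $a\in\F_q$ we write
\[\ell_a(z)=y-ax.\]
The level sets of $\ell_a$ are the lines of slope $a$. Two lines of different slopes have exactly one common point.

\subsection{Double counting and duplication of vertices}

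The following bound is folklore.

\begin{prop}\label{lower}
$\Delta_r(n)\geq \sqrt{s(n-1)}-\frac{s-1}{2}$.
\end{prop}

\begin{proof}
Take a vertex $v$ of a $K_r$-saturated graph with maximum degree $\Delta$. At most $\Delta(\Delta-1)$ paths of length two start at $v$. There are at least $n-1-\Delta$ other vertices not adjacent to $v$, and each of them is the end of at least $s$ such paths. Thus $\Delta^2+(s-1)\Delta\geq s(n-1)$, and the bound follows by completing the square.
\end{proof}

We will use Chernoff's inequalities in the following form. If $X$ is binomial with mean $\mu$, then
\begin{equation}\label{chernoff}
\pP(X\leq \mu/2)\leq e^{-\mu/8}\quad\text{and}\quad \pP(X\geq 2\mu)\leq e^{-\mu/3}.
\end{equation}
We also need Hoeffding's inequality \cite{Hoeff}. If $T$ is a uniformly random subset of given size in a finite set, and $Y$ is a fixed non-empty subset, then $|Y\cap T|$ exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/|Y|)$.

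The constructions below exist only for special orders. The remaining orders are reached by the standard device of duplicating vertices.

\begin{prop}\label{twins}
Suppose that there is a $K_r$-saturated graph $G$ on $n_0$ vertices with maximum degree at most $\Delta<n_0-1$. If $n_0\leq n\leq 2n_0$, then
\[\Delta_r(n)\leq \frac{n}{n_0}\,\Delta+\sqrt{\Delta\ln n_0}.\]
\end{prop}

\begin{proof}
Choose a uniformly random set $T$ of $n-n_0$ vertices. For each vertex $v$, the inequality
\[|N(v)\cap T|\leq \frac{n-n_0}{n_0}\,\Delta+\sqrt{\Delta\ln n_0}\]
fails with probability at most $n_0^{-2}$. Hence we can fix a set $T$ for which it holds for all $v$.

Replace every vertex of $T$ by two non-adjacent copies, and join two vertices of the new graph if their originals are adjacent. The new graph is $K_r$-free and satisfies the degree bound. Non-adjacent pairs with distinct originals remain saturated. Finally, every vertex $v$ has a non-neighbour in $G$, so $N(v)$ contains a $K_s$. Therefore the two copies of a vertex also form a saturated pair.
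\end{proof}

To find a suitable $n_0$ we use a result on gaps between primes.

\begin{theorem}[Baker, Harman and Pintz \cite{BHP}]\label{gaps}
For every sufficiently large $x$ there is a prime in $[x-x^{0.525},x]$.
\end{theorem}

\subsection{Relation to complete sum-free sets}

A subset $S$ of an abelian group is \emph{symmetric} if $S=-S$, and it is \emph{complete sum-free} if $S+S$ is exactly the complement of $S$. The Cayley graph of a symmetric complete sum-free set is $K_3$-saturated. If the group has order $m$, then $m\leq |S|+\binom{|S|+1}{2}$, that is,
\begin{equation}\label{abelian}
|S|\geq\sqrt{2m}-\tfrac32 .
\end{equation}
So Cayley graphs of abelian groups miss the Moore bound by a factor of at least $\sqrt2-o(1)$. They do give the right order of magnitude.

\begin{theorem}[Haviv and Levy \cite{HL}]\label{sumfree}
There is a constant $c_0$ such that for every sufficiently large $m$, the group $\Z_m$ has a symmetric complete sum-free subset of size at most $c_0\sqrt m$.
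\end{theorem}

We will use these sets only for a vanishing proportion of the edges, so the value of $c_0$ has no effect on our main term.

\subsection{Related results and constructions}

By the theorem of Hoffman and Singleton \cite{HoS}, a graph of diameter two and maximum degree $\Delta\geq2$ can have $\Delta^2+1$ vertices only if $\Delta\in\{2,3,7,57\}$. The polarity graphs of Erd\H os and R\'enyi \cite{ER} and Brown \cite{Brown} attain the Moore bound asymptotically, but almost all of their edges lie in a triangle. They will be our quotients, and we describe them as sum graphs.

Let $p$ be a prime and $M=p^2+p+1$. By Singer's theorem \cite{Singer} there is a set $D\subset\Z_M$ of size $p+1$ such that every non-zero element of $\Z_M$ is a difference of two elements of $D$ in exactly one way. Let $B_p$ be the graph on $\Z_M$ in which distinct vertices $h,h'$ are adjacent if $h+h'\in D$.

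\begin{observ}\label{base}
The degrees of $B_p$ are $p$ or $p+1$. Two distinct vertices have at most one common neighbour, and they have exactly one if they are non-adjacent.
\end{observ}

Indeed, for $h\neq h'$ there is exactly one $x$ with $h+x\in D$ and $h'+x\in D$. If $h$ and $h'$ are non-adjacent, then $x\notin\{h,h'\}$.

Finite planes were already used to build saturated graphs in \cite{FS} and \cite{AEHK}, which are the closest predecessors of this paper. Joining fibres along parallel classes of lines is a standard product operation of design theory. Destroying short cycles in a lift by shifts on the edges is the idea behind voltage graphs \cite{Gross}. For recent work on small maximal sets in other settings we refer to \cite{CsN2,SV}.

\section{\texorpdfstring{Triangle-free constructions with fibre $\F_q\times\F_q$}{Triangle-free constructions with fibre Fq x Fq}}

In this section $p$ and $q$ are primes, $q\geq 4(p+1)$, and $q$ is larger than a suitable absolute constant. Put
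\[L=\ln^2 q,\qquad m=\lfloor q^2/L^2\rfloor.\]
Take a set $S\subset\Z_m$ from Theorem \ref{sumfree} and let $\rho=|S|/m$. By \eqref{abelian} we have $\sqrt m\leq |S|\leq c_0\sqrt m$, so
\begin{equation}\label{rho}
L/q\leq\rho\leq 2c_0L/q.
\end{equation}

By Observation \ref{base}, the neighbourhood of a vertex $h$ of $B_p$ induces disjoint edges and isolated vertices. Hence we can assign a slope $a(h,h')\in\F_q$ to each neighbour $h'$ of $h$ in such a way that, for distinct neighbours $h',h''$,
\begin{equation}\label{slopes}
a(h,h')=a(h,h'')\iff h'\text{ and }h''\text{ are adjacent}.
\end{equation}
Let $A_h$ be the set of slopes assigned at $h$, so that $1\leq |A_h|\leq p+1\leq q/4$. We call a pair of points $z,z'\in\F_q^2$ \emph{$h$-free} if $\ell_a(z)\neq\ell_a(z')$ for every $a\in A_h$. Fix also a linear order $<$ on the vertices of $B_p$.

\begin{constr}\label{lift1}
Given a map $\varphi\colon\F_q^2\to\Z_m$, let $H$ be the following graph on $\Z_M\times\F_q^2$. The set $\{h\}\times\F_q^2$ is called the fibre over $h$.
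\begin{itemize}
\item \emph{Outer edges.} If $h<h'$ are adjacent in $B_p$, join $(h,z)$ and $(h',z')$ when
\[\ell_{a(h',h)}(z')=\ell_{a(h,h')}(z)+1.\]
\item \emph{Inner edges.} Join $(h,z)$ and $(h,z')$ when the pair $z,z'$ is $h$-free and $\varphi(z)-\varphi(z')\in S$.
\end{itemize}
\end{constr}

Thus if $h$ and $h'$ are adjacent, then the neighbours of a vertex $(h',z')$ in the fibre over $h$ form a line of slope $a(h,h')$.

\begin{prop}\label{trianglefree}
The graph $H$ is triangle-free for every choice of $\varphi$.
\end{prop}

\begin{proof}
A triangle within one fibre would give two elements of $S$ whose sum is in $S$.

Suppose that a triangle has two vertices $(h,z),(h,z')$ in one fibre and its third vertex over $h'\neq h$. Then $z$ and $z'$ lie on a line of slope $a(h,h')$. So they are not an $h$-free pair, and the two vertices are not adjacent.

Finally, consider a triangle $(h_1,z_1),(h_2,z_2),(h_3,z_3)$ with $h_1<h_2<h_3$. Then $h_1h_2h_3$ is a triangle of $B_p$. By \eqref{slopes}, its two edges at $h_i$ receive the same slope $a_i$ there. For $t_i=\ell_{a_i}(z_i)$ we obtain
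\[t_2=t_1+1,\qquad t_3=t_2+1,\qquad t_3=t_1+1,\]
which is impossible.
\end{proof}

Most pairs are saturated by the outer edges. For the others we choose $\varphi$ at random.

\begin{lemma}\label{colouring}
There is a map $\varphi$ for which the following hold in the fibre over every $h$.
\begin{enumerate}[\rm(1)]
\item Every vertex is incident with at most $4c_0qL$ inner edges.
\item If $\Lambda$ is a line with slope in $A_h$ and $z\notin\Lambda$, then $(h,z)$ has at least $L/4$ neighbours in $\{h\}\times\Lambda$.
\item If $z\neq z'$ and $\varphi(z)-\varphi(z')\notin S$, then $(h,z)$ and $(h,z')$ have at least $L/4$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the values of $\varphi$ independently and uniformly.

Part (1). Given $\varphi(z)$, the number of points $z'\neq z$ with $\varphi(z)-\varphi(z')\in S$ is binomial with mean $(q^2-1)\rho$. By \eqref{rho} this mean lies between $L$ and $2c_0qL$. So by \eqref{chernoff} the assertion fails for $z$ with probability at most $e^{-L/3}$.

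Part (2). Every line through $z$ meets $\Lambda$ in at most one point. Hence at least $q-|A_h|\geq 3q/4$ points of $\Lambda$ form an $h$-free pair with $z$. Given $\varphi(z)$, these points give neighbours of $(h,z)$ independently, each with probability $\rho$. The mean is at least $3L/4$, so the assertion fails with probability at most $e^{-L/16}$.

Part (3). Condition on values of $\varphi(z)$ and $\varphi(z')$ whose difference is not in $S$. Since $S$ is complete, there is a $c\in\Z_m$ with $\varphi(z)-c\in S$ and $c-\varphi(z')\in S$. At least $q^2-2|A_h|q\geq q^2/2$ points form an $h$-free pair with both $z$ and $z'$. Each of them on which $\varphi$ takes the value $c$ gives a common neighbour. The number of these is binomial with mean at least $q^2/(2m)\geq L/2$, so the assertion fails with probability at most $e^{-L/16}$.

Since $M\leq q^2$, there are at most $3q^6$ events to consider. For large $q$ we have $3q^6e^{-L/16}<1$.
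\end{proof}

In Section 4 we need a little more than diameter two.

\begin{definition}
A graph is \textbf{$t$-separated} if its ordered pairs $(x,v)$ of adjacent vertices can be given labels $\lambda(x,v)$ from a set of size $t$ such that any two distinct non-adjacent vertices $u,v$ have a common neighbour $x$ with $\lambda(x,u)\neq\lambda(x,v)$.
\end{definition}

The point of the next theorem is that $t$ does not grow with $q$.

\begin{theorem}\label{graphH}
Let $p$ and $q$ be primes, where $q\geq 4(p+1)$ and $q$ is sufficiently large. Then there is a $K_3$-saturated, $2(p+2)$-separated graph on $N=(p^2+p+1)q^2$ vertices with maximum degree at most
\[(p+1)q+4c_0q\ln^2q=\left(1+O\!\left(\frac{\ln^2q}{p}\right)\right)\sqrt N.\]
\end{theorem}

\begin{proof}
Take Construction \ref{lift1} with the map $\varphi$ of Lemma \ref{colouring}. It is triangle-free by Proposition \ref{trianglefree}. Every vertex is incident with at most $(p+1)q$ outer edges, so the degree bound follows from Lemma \ref{colouring} (1).

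Let $u=(h,z)$ and $v=(h',z')$ be distinct and non-adjacent. There are three cases.

\emph{Case 1: $h$ and $h'$ are distinct and non-adjacent in $B_p$.} Let $g$ be their common neighbour. By \eqref{slopes} we have $a(g,h)\neq a(g,h')$. So the neighbourhoods of $u$ and $v$ in the fibre over $g$ are lines of different slopes, and they meet.

\emph{Case 2: $h$ and $h'$ are adjacent.} The neighbourhood of $v$ in the fibre over $h$ is a line with slope in $A_h$, and it does not contain $z$. By Lemma \ref{colouring} (2), $u$ and $v$ have at least $L/4$ common neighbours.

\emph{Case 3: $h=h'$.} If the pair $z,z'$ is not $h$-free, then $\ell_{a(h,g)}(z)=\ell_{a(h,g)}(z')$ for some neighbour $g$ of $h$. Hence $u$ and $v$ have $q\geq L/4$ common neighbours over $g$. If the pair is $h$-free, then $\varphi(z)-\varphi(z')\notin S$, and Lemma \ref{colouring} (3) gives at least $L/4$ common neighbours.

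This proves that $H$ is $K_3$-saturated. It remains to define the labels. For each vertex $g$ of $B_p$, number $g$ and its neighbours by distinct elements of $\{1,\ldots,p+2\}$. If $x$ lies over $g$ and its neighbour $v$ lies over $h$, then let $\lambda(x,v)$ consist of the number of $h$ at $g$ and a uniformly random bit. The bits of different ordered pairs are independent.

In Case 1 the labels $\lambda(x,u)$ and $\lambda(x,v)$ at the common neighbour $x$ differ in their first component. In Cases 2 and 3, the probability that the two bits agree at every common neighbour is at most $2^{-L/4}$. There are fewer than $N^2\leq q^8$ pairs, and $q^82^{-L/4}<1$ for large $q$. So a suitable labelling exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For (2), take any large prime $p$ and a prime $q$ with $4(p+1)\leq q\leq 8(p+1)$. Then $q=O(N^{1/4})$, and Theorem \ref{graphH} gives the claim for $n=N$.

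For (1), the lower bound is Proposition \ref{lower}, and for the upper bound we may assume that $n$ is large. Take a prime $p\in[n^{0.16},2n^{0.16}]$ and let $q$ be the largest prime not exceeding
\[X=\sqrt{n/(p^2+p+1)}=\Theta(n^{0.34}).\]
Then $q\geq 4(p+1)$. Since $0.34\cdot0.475>0.16$, Theorem \ref{gaps} gives $q/X=1-O(1/p)$. Therefore $N\leq n\leq(1+O(1/p))N$. By Theorem \ref{graphH} and Proposition \ref{twins},
\[\Delta_3(n)\leq\left(1+O\!\left(\frac{\ln^2n}{p}\right)\right)\sqrt n+O\!\left(n^{1/4}\sqrt{\ln n}\right)=\sqrt n+O(n^{0.34}\ln^2n).\qedhere\]
\end{proof}

\section{\texorpdfstring{$K_r$-saturated graphs via a second lift}{Kr-saturated graphs via a second lift}}

To approach Proposition \ref{lower}, almost every pair must have exactly $s$ common neighbours, and these must form a clique. Replacing each vertex of a triangle-free graph by a copy of $K_s$ does not work, since an edge then turns into a $K_{2s}$. We use $s$ layers in each fibre instead, and we shift the lines between layers $i$ and $j$ by the product $ij$.

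\subsection{The layered construction}

Let $s\geq1$ and let $w>6s$ be a prime. Let $H$ be a triangle-free $w$-separated graph, with labels $\lambda(h,h')\in\F_w$. We consider quadruples
\[(h,z,u,i),\qquad h\in V(H),\quad z,u\in\F_w^2,\quad i\in\{1,\ldots,s\}.\]
We say that such a quadruple lies in the \emph{fibre} over $h$ and in \emph{layer} $i$. Write $\xi(u)$ for the first coordinate of $u$. The quadruples with given values of $h$ and $\xi(u)$ form a \emph{strip}.

\begin{constr}\label{lift2}
Let $G$ be the graph on these quadruples in which $(h,z,u,i)$ and $(h',z',u',j)$ are joined in the following cases.
\begin{enumerate}[\rm(E1)]
\item The vertices $h,h'$ are adjacent in $H$, and for $a=\lambda(h,h')$ and $b=\lambda(h',h)$ we have
\[\ell_a(z)+\ell_b(z')=ij,\qquad \ell_a(u)+\ell_b(u')=0.\]
\item $h=h'$, $\xi(u)=\xi(u')$ and $i\neq j$.
\item $h=h'$ and $\xi(u')=\xi(u)+s+i$, with one exception: there is no edge if $i=j$ and some $a\in\F_w$ satisfies both $\ell_a(z)=\ell_a(z')$ and $\ell_a(u)=\ell_a(u')$.
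\end{enumerate}
The edges are undirected, so rule {\rm(E3)} applies to both orderings of a pair.
\end{constr}

If $h$ and $h'$ are adjacent, then the neighbours of a vertex $(h',z',u',j)$ in the fibre over $h$ form a set of the shape
\begin{equation}\label{superline}
\Lambda=\{(h,z,u,i):\ \ell_a(z)=ij+\alpha,\ \ell_a(u)=\beta\},\qquad a=\lambda(h,h'),
\end{equation}
where $\alpha,\beta\in\F_w$ do not depend on $i$. This set has $sw^2$ elements.

\begin{prop}\label{cliquefree}
The graph $G$ is $K_{s+2}$-free.
\end{prop}

\begin{proof}
Let $Q$ be a clique. Since $H$ is triangle-free, $Q$ meets at most two fibres.

Suppose first that $Q$ lies in one fibre. Two strips of this fibre are joined by an edge only if their $\xi$-values differ by an element of $\pm\{s+1,\ldots,2s\}$. As $w>6s$, no three such elements sum to zero in $\F_w$. Hence $Q$ meets at most two strips.

Each strip induces a complete $s$-partite graph whose parts are given by the layers, so it contains at most $s$ vertices of $Q$. If $Q$ meets two strips, then their $\xi$-values are $\xi_0$ and $\xi_0+s+i$ for some $i\in\{1,\ldots,s\}$. Since $w>4s$, the order of the two strips and the value of $i$ are uniquely determined. So every edge between them has its end in the first strip in layer $i$. Consequently $Q$ has only one vertex in the first strip, and $|Q|\leq s+1$.

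Now suppose that $Q=Q_1\cup Q_2$, where $Q_1$ and $Q_2$ are non-empty and lie over distinct vertices $h$ and $h'$. Then $Q_1$ is contained in a set of the form \eqref{superline}. Two vertices of this set in the same layer have equal values of $\ell_a(z)$ and of $\ell_a(u)$, so they are joined neither by (E2) nor by (E3). Thus the vertices of $Q_1$ lie in distinct layers, and the same holds for $Q_2$. In particular $|Q_1|,|Q_2|\leq s$.

Assume that $Q_1$ has two vertices, in layers $i_1\neq i_2$, and $Q_2$ has two vertices, in layers $j_1\neq j_2$. The first equation of (E1) gives
\[\ell_a(z_k)+\ell_b(z'_l)=i_kj_l\qquad\text{for }k,l\in\{1,2\}.\]
The alternating sum of these four equations is $0=(i_1-i_2)(j_1-j_2)$. This is false in $\F_w$, because $w>s$. So one of $Q_1,Q_2$ is a single vertex, and again $|Q|\leq s+1$.
\end{proof}

\begin{prop}\label{saturated}
Any two non-adjacent vertices of $G$ in different fibres have a $K_s$ in their common neighbourhood.
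\end{prop}

\begin{proof}
Let $v$ and $v'$ be such vertices, lying over $h$ and $h'$.

Suppose first that $h$ and $h'$ are non-adjacent. Choose a common neighbour $g$ for which $a=\lambda(g,h)$ and $b=\lambda(g,h')$ are different. By \eqref{superline}, a vertex $(g,z,u,k)$ is adjacent to both $v$ and $v'$ exactly when
\[\ell_a(z)=kj+\alpha,\quad \ell_b(z)=kj'+\alpha',\quad \ell_a(u)=\beta,\quad \ell_b(u)=\beta'.\]
Here $j,j'$ are the layers of $v,v'$, and $\alpha,\alpha',\beta,\beta'$ are constants. Since $a\neq b$, there is exactly one solution for each $k$, and its component $u$ does not depend on $k$. These $s$ solutions lie in different layers of one strip, so they form a clique by (E2).

Suppose next that $h$ and $h'$ are adjacent, and write $v=(h,z,u,i)$. The neighbours of $v'$ over $h$ form a set $\Lambda$ as in \eqref{superline}, and $v\notin\Lambda$. Let $u^*$ be the unique point with
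\[\xi(u^*)=\xi(u)+s+i\qquad\text{and}\qquad\ell_a(u^*)=\beta.\]
For each layer $k$, the set $\Lambda$ contains $w$ vertices $(h,z^*,u^*,k)$, where $z^*$ runs over a line of slope $a$. If $k\neq i$, then all of them are adjacent to $v$ by (E3).

Consider the layer $k=i$. As $\xi(u^*)\neq\xi(u)$, there is exactly one $b\in\F_w$ with $\ell_b(u^*)=\ell_b(u)$. So $(h,z^*,u^*,i)$ is adjacent to $v$ unless $\ell_b(z^*)=\ell_b(z)$. If $b\neq a$, then this excludes only one of the $w$ points $z^*$. If $b=a$, then it excludes none, because $\ell_a(z)=\ell_a(z^*)$ and $\ell_a(u)=\ell_a(u^*)$ would imply $v\in\Lambda$.

Hence every layer contains a common neighbour of $v$ and $v'$ of the form $(h,z^*,u^*,k)$. Choosing one in each layer gives a $K_s$ by (E2).
\end{proof}

\begin{theorem}\label{second}
Let $s\geq1$ and let $w>6s$ be a prime. Suppose that there is a triangle-free $w$-separated graph on $N$ vertices with maximum degree at most $d$. Then there is a $K_{s+2}$-saturated graph on $n_0=sNw^4$ vertices with maximum degree at most
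\[sw^2(d+w^2)=\frac{d+w^2}{\sqrt N}\,\sqrt{sn_0}.\]
\end{theorem}

\begin{proof}
By Proposition \ref{cliquefree}, we can extend Construction \ref{lift2} to a maximal $K_{s+2}$-free graph on the same vertex set. By Proposition \ref{saturated}, every added edge lies within a fibre. So each vertex has at most $d\cdot sw^2$ neighbours outside its own fibre, and fewer than $sw^4$ inside.
\end{proof}

\begin{remark}
The bound is close to optimal only if $w^2$ is much smaller than $d$. This is why Theorem \ref{graphH} allows $q$ to be much larger than $p$ while keeping the number of labels bounded in terms of $p$.
\end{remark}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem \ref{mainr}]
The lower bound follows from Proposition \ref{lower}. For the upper bound we may assume that $n$ is larger than an absolute constant.

Take a prime $p\in[n^{1/12},2n^{1/12}]$ and a prime $w\in[7p,14p]$. Since $s\leq p$, we have $w>6s$, and clearly $w\geq 2(p+2)$. Let $q$ be the largest prime not exceeding
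\[X=\sqrt{\frac{n}{s(p^2+p+1)w^4}}.\]
The denominator is $O(p^7)$ and $n\geq(p/2)^{12}$, so $X=\Omega(p^{5/2})$. Since $2.5\cdot0.475>1$, Theorem \ref{gaps} gives $q/X=1-O(1/p)$. In particular $q=\Omega(p^{5/2})$, and Theorem \ref{graphH} applies. It provides a triangle-free $w$-separated graph on $N=(p^2+p+1)q^2$ vertices whose maximum degree $d$ satisfies
\[\frac{d+w^2}{\sqrt N}\leq 1+O\!\left(\frac{\ln^2q}{p}\right)+O\!\left(\frac pq\right)=1+O\!\left(\frac{\ln^2n}{p}\right).\]
By Theorem \ref{second} there is a $K_r$-saturated graph on $n_0=sNw^4=(q/X)^2n$ vertices with maximum degree at most
\[\Delta=\left(1+O\!\left(\frac{\ln^2n}{p}\right)\right)\sqrt{sn}.\]
Here $n_0\leq n\leq(1+O(1/p))n_0$ and $\Delta<n_0-1$. Proposition \ref{twins} now yields
\[\Delta_r(n)\leq\left(1+O\!\left(\frac1p\right)\right)\Delta+\sqrt{\Delta\ln n}=\left(1+O\!\left(n^{-1/12}\ln^2n\right)\right)\sqrt{sn}.\qedhere\]
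\end{proof}

\section{Concluding remarks and open problems}

We have shown that double counting gives the correct main term of $\Delta_r(n)$. We did not optimise the error terms. In Construction \ref{lift1} the slopes force $q$ to be at least of order $p$, so an error of order $n^{1/4}$ is the natural limit of that construction.

\begin{problem}
Is $\Delta_3(n)=\sqrt n+n^{o(1)}$? In the other direction, is $\Delta_3(n)-\sqrt n$ unbounded?
\end{problem}

Our graphs need not have any symmetry, and by \eqref{abelian} they cannot be replaced by Cayley graphs of abelian groups.

\begin{problem}
Are there arbitrarily large vertex-transitive triangle-free graphs of diameter two with $n$ vertices and degree $(1+o(1))\sqrt n$?
\end{problem}

Finally, the restriction $r\leq n^{1/12}$ in Theorem \ref{mainr} comes from the sizes of the two fibres, and we do not expect it to be sharp.

\begin{problem}
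For which functions $r=r(n)$ does $\Delta_r(n)\sim\sqrt{(r-2)n}$ hold?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AEHK} N. Alon, P. Erd\H os, R. Holzman, M. Krivelevich, On $K_k$-saturated graphs with restrictions on the degrees, J. Graph Theory 23 (1996), 1--20.

\bibitem{BHP} R. C. Baker, G. Harman, J. Pintz, The difference between consecutive primes, II, Proc. London Math. Soc. (3) 83 (2001), 532--562.

\bibitem{Bloom} T. F. Bloom, Erd\H os Problem \#133, \url{https://www.erdosproblems.com/133}.

\bibitem{Brown} W. G. Brown, On graphs that do not contain a Thomsen graph, Canad. Math. Bull. 9 (1966), 281--285.

\bibitem{CsN} B. Csajb\'ok, Z. L. Nagy, Complete $3$-term arithmetic progression free sets of small size in vector spaces and other abelian groups, arXiv preprint, January 2024.

\bibitem{CsN2} B. Csajb\'ok, Z. L. Nagy, Small complete $3$-term progression free sets in cyclic groups and vector spaces, arXiv:2606.30186.

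\bibitem{Erdos} P. Erd\H os, Some old and new problems in various branches of combinatorics, Discrete Math. 165/166 (1997), 227--231.

\bibitem{EHM} P. Erd\H os, A. Hajnal, J. W. Moon, A problem in graph theory, Amer. Math. Monthly 71 (1964), 1107--1110.

\bibitem{ER} P. Erd\H os, A. R\'enyi, On a problem in the theory of graphs (in Hungarian), Publ. Math. Inst. Hungar. Acad. Sci. 7 (1962), 623--641.

\bibitem{FS} Z. F\"uredi, \'A. Seress, Maximal triangle-free graphs with restrictions on the degrees, J. Graph Theory 18 (1994), 11--24.

\bibitem{Gross} J. L. Gross, Voltage graphs, Discrete Math. 9 (1974), 239--246.

\bibitem{HS} D. Hanson, K. Seyffarth, $k$-saturated graphs of prescribed maximum degree, Congr. Numer. 42 (1984), 169--182.

\bibitem{HL} I. Haviv, D. Levy, Symmetric complete sum-free sets in cyclic groups, Israel J. Math. 227 (2018), 931--956.

\bibitem{Hoeff} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

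\bibitem{HoS} A. J. Hoffman, R. R. Singleton, On Moore graphs with diameters $2$ and $3$, IBM J. Res. Develop. 4 (1960), 497--504.

\bibitem{SV} J. Schillewaert, J. Verstraete, Maximal independent sets in set systems, arXiv:2611.20167.

\bibitem{Singer} J. Singer, A theorem in finite projective geometry and some applications to number theory, Trans. Amer. Math. Soc. 43 (1938), 377--385.

\end{thebibliography}

\end{document}
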